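\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\def\vem{\vspace{1em}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\eps{\varepsilon}
\def\HPP{\{y=0\}}
\def\UH{\R^{d+1}_+}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\rp}{\mathrm p}
\newcommand{\ra}{\mathrm a}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Singular solutions to the Signorini problem]{Singular sub-quadratic solutions to the thin obstacle problem for elliptic systems}
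\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the thin obstacle problem for symmetric elliptic systems with constant coefficients.

We construct global solutions in $\R^3$ that are not Lipschitz, and global solutions in $\R^5$ that are not locally bounded. Both dimensions are optimal. It follows that, in high dimensions, the Signorini problem of linear elasticity has unbounded solutions, even for a homogeneous body on a flat obstacle.
\end{abstract}

\maketitle

\section{Introduction}
This article concerns \textit{global solutions to the thin obstacle problem for elliptic systems}. These are maps $U$ from the half-space
$$
\UH=\{(x,y):x\in\R^d,\ y>0\}
$$
to $\R^N$ that satisfy, for some scalar $f$ on $\HPP$,
\begin{equation}
\label{TOP}
\begin{cases}
\operatorname{div}(\mathcal A\nabla U)=0 &\text{ in $\UH$,}\\
-(\mathcal A\nabla U)e_y=f\nu &\text{ on $\HPP$,}\\
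\nu\cdot U\ge0,\quad f\ge0,\quad (\nu\cdot U)f=0 &\text{ on $\HPP$.}
\end{cases}
\end{equation}
Here $\mathcal A$ is a constant symmetric tensor with quadratic form $W(\nabla U)=\mathcal A\nabla U:\nabla U$, the vector $\nu\in\R^N\setminus\{0\}$ is fixed, and $e_y$ is the unit vector in the $y$-direction. We understand \eqref{TOP} variationally: the map $U$ is in $H^1$ on bounded sets, and it minimizes $\int W(\nabla U)$ among perturbations with bounded support that respect the constraint $\nu\cdot U\ge0$ on $\HPP$. We call $f$ the \textit{pressure}, and
$$
\Lambda(U):=\{\nu\cdot U=0\}\cap\HPP
$$
the \textit{contact set}.

When $N=d+1$, $\nu=e_y$, and $W$ is a positive definite form in the symmetric part of $\nabla U$, this is the \textit{Signorini problem of linear elasticity}. It describes an elastic body on a rigid frictionless support, and its mathematical theory goes back to Fichera \cite{F}. When $N=1$ and $W=|\nabla U|^2$, it is the scalar thin obstacle problem.

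\vem

In the scalar problem, global solutions of slow growth are rigid. A homogeneous solution of degree less than $2$ is, up to a rotation and a factor, either linear or equal to $\re(x_1+iy)^{3/2}$. This is the basis for the $C^{1,1/2}$ estimate and for the regularity of the free boundary \cite{AC,ACS}. At quadratic growth, compact contact sets are convex by Eberle--Ros-Oton--Weiss \cite{ERW}, and those with non-empty interior are ellipsoids by Eberle--Yu \cite{EY}. For faster growth, see Fern\'andez-Real--Yu \cite{FY} and Kitano \cite{Kit}. For a related rigidity theorem on two-valued harmonic functions, see Li--Mashayekhi--Zhang \cite{LMZ}.

This theory rests on the maximum principle and on monotonicity formulas, which are not available for a general system. Its model solutions, however, survive. Every system has a solution with trace $(x_1)_+^{3/2}$. Willis \cite{W} found elliptical contact sets for anisotropic elastic bodies, and ellipsoids persist for much more general anisotropic energies \cite{FM}.

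For isotropic elasticity, the regularity theory survives as well. Solutions are $C^{1,\alpha}$ by Schumann \cite{Sc} and $C^{1,1/2}$ by Andersson \cite{A}. R\"uland--Shi \cite{RS} studied this case by reducing it to the obstacle problem for the half-Laplacian.

For general coefficients, the available estimate is in $H^2$. It leads to continuity when $d+1\le4$, and solutions are $C^{1,\alpha}$ when $d+1=2$; see Kinderlehrer \cite{Ki} and the appendix. To our knowledge, it was not known whether solutions must be Lipschitz when $d+1\ge3$, or bounded when $d+1\ge5$.

\vem

We show that both properties fail, already in the first possible dimension. The counterexamples are homogeneous global solutions, so the rigidity of sub-quadratic solutions fails too.

Our first result is in three dimensions:
\begin{thm}
\label{Thm1}
Let $d+1=3$. There are $N$, a positive definite form $W$, and $\kappa_0\in(0,1)$ with the following property.

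For each $\kappa\in(\kappa_0,1)$, there are $\nu\in\R^N\setminus\{0\}$ and a global solution $U$ to \eqref{TOP} that is homogeneous of degree $\kappa$, with $\nu\cdot U(\cdot,0)\not\equiv0$ and $f\not\equiv0$. In particular, $U$ is not Lipschitz and its pressure is unbounded near the origin.
\end{thm}

In five dimensions, the solution itself can blow up:
\begin{thm}
\label{Thm2}
Let $d+1=5$. There are $N$, a positive definite form $W$, and $\kappa_0<0$ with the following property.

For each $\kappa\in(\kappa_0,0)$, there are $\nu\in\R^N\setminus\{0\}$ and a global solution $U$ to \eqref{TOP} that is homogeneous of degree $\kappa$, with $\nu\cdot U(\cdot,0)\not\equiv0$. In particular, $U$ is unbounded near the origin.
\end{thm}

The special structure of elasticity does not prevent this behavior:
\begin{thm}
\label{Thm3}
For every sufficiently large $n$, there is a constant positive definite elasticity tensor in $\R^n$ for which the Signorini problem in a half-space has a solution with locally finite energy whose normal displacement is not locally bounded.
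\end{thm}

\begin{rem}
By adding variables on which the solution does not depend, Theorems \ref{Thm1} and \ref{Thm2} give counterexamples in all higher dimensions. Together with Proposition \ref{PropLowDim}, they settle the two basic questions for positive definite systems with constant coefficients: all solutions are locally Lipschitz if and only if $d+1=2$, and all solutions are locally bounded if and only if $d+1\le4$.

In the examples of \v Sver\'ak--Yan \cite{SY} for nonlinear uniformly convex functionals, the same dimensions $3$ and $5$ appear. Here the system is linear with constant coefficients, and the singularity is caused by a single scalar constraint on a hyperplane.
\end{rem}

\begin{rem}
The number of components $N$ is large, and we do not estimate it. Our results therefore do not decide whether singular solutions occur for three-dimensional elasticity, where $N=d+1=3$.
\end{rem}

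\vem

We now describe the method. On $\HPP$, problem \eqref{TOP} is the obstacle problem for a Fourier multiplier $m$ that is positive, even and homogeneous of degree one. If $m$ comes from a non-negative L\'evy kernel, a maximum principle holds and solutions are $C^{1,\alpha}$; see Caffarelli--Ros-Oton--Serra \cite{CRS}. We show that the multipliers coming from systems are dense among all positive ones, so $m$ can be treated as an unknown.

For $d=2$ and homogeneity one, the problem turns out to have a Weierstrass representation. Solutions are encoded by two holomorphic functions in the disc whose product is rational, and $m$ is the ratio of their moduli. The rational product is reminiscent of the complex variable methods for the planar scalar problem, initiated by Lewy \cite{L}. We can prescribe either factor and read off $m$. One choice gives a solution of degree $1$ for $d=2$, and the other gives a solution of degree $0$ for $d=4$. A perturbation argument then lowers the degree and, at the same time, replaces $m$ by the multiplier of a system.

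\vem

The article is organized as follows. Section 2 fixes the notation. In Section 3, we reduce the problem to the circle and introduce the holomorphic representation. Sections 4 and 5 contain the two constructions at the critical degree. In Section 6, we perturb the degree and prove the three theorems. The appendix recalls the regularity in low dimensions.

\section{Notation}
Points of $\R^{d+1}$ are written as $X=(x,y)$. The bilinear form of $W$ is $W(\cdot,\cdot)$, and $\sym$ denotes the symmetric part of a square matrix. The Fourier transform is $\hat g(\xi)=\int e^{-ix\cdot\xi}g(x)\,dx$.

For a function $g$ on $\T=\R/2\pi\Z$, we denote its mean by $[g]$, and set
$$
g_\rp:=\tfrac12\big(g+g(\cdot+\pi)\big),\qquad g_\ra:=\tfrac12\big(g-g(\cdot+\pi)\big).
$$
We say that $g$ is \textit{periodic} if $g=g_\rp$, and \textit{antiperiodic} if $g=g_\ra$. On $\T$, the words \textit{even} and \textit{odd} refer to the reflection $\theta\mapsto-\theta$.

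The Hilbert transform $H$ multiplies $e^{i\ell\theta}$ by $-i\sgn\ell$, that is,
$$
Hg(\theta)=\frac1{2\pi}\,\mathrm{p.v.}\int_\T\cot\frac{\theta-t}{2}\,g(t)\,dt.
$$
We write $|D|g=Hg'$, and let $|D|^{-1}$ be its inverse on functions of mean zero, extended by $0$ on constants. We also write
$$
Lg:=g''+g.
$$

We identify $\T$ with the unit circle through $z=e^{i\theta}$, so that the unit disc corresponds to $\im\theta>0$. For real $g\in L^q(\T)$ with $q>1$, the function $g+iHg$ is the boundary value of a holomorphic function in the Hardy class of exponent $q$. Every function in this class that is real at $z=0$ arises in this way. A holomorphic function bounded by $C\dist(z,E)^{-1/2}$, for a finite subset $E$ of the circle, lies in the Hardy class for all $q<2$.

\section{Preliminaries}
We first describe the multipliers that arise from systems. We then reduce the search for homogeneous solutions to an equation on $\T$, and represent its solutions at the critical degree.

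Throughout, $d=2$ or $d=4$, and the two cases are treated in parallel.

\subsection{The symbol of a system}
By a \textit{system} we mean a pair $(W,\nu)$, where $\nu\ne0$ and $W$ is a non-negative quadratic form with
\begin{equation}
\label{EqnCoercive}
\int_{\UH}W(\nabla V)\ge c\int_{\UH}|\nabla V|^2\quad\text{ for all }V\in C_c^\infty(\R^{d+1};\R^N)
\end{equation}
for some $c>0$. This holds if $W$ is positive definite. By Korn's inequality, it also holds for $W=|\sym\nabla V|^2$.

Let $g\in H^{-1/2}(\R^d)$ have compact support. Since $d\ge2$, there is a unique $U_g\in\dot H^1(\UH;\R^N)$ such that
$$
\int_{\UH}W(\nabla U_g,\nabla V)=\langle g,\nu\cdot V(\cdot,0)\rangle\quad\text{ for all }V\in\dot H^1.
$$
It is smooth up to the boundary outside the support of $g$. Taking the Fourier transform in $x$, we see that
\begin{equation}
\label{EqnSymbol}
\big(\nu\cdot U_g(\cdot,0)\big)^{\wedge}=\hat g/m
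\end{equation}
for a positive, even, $1$-homogeneous function $m$. We call $m$ the \textit{symbol} of the system, and
$$
M(\theta):=m(-\sin\theta,\cos\theta,0,\dots,0)
$$
its \textit{profile}.

\begin{defi}
A system is \textit{admissible} if its symbol is smooth outside the origin and, when $d=4$, is invariant under $O(3)$ acting on the last three variables.

A real function on $\T$ is \textit{admissible} if it is smooth and periodic and, when $d=4$, even.
\end{defi}

The profile of an admissible system is a positive admissible function. Conversely, we have:
\begin{lem}
\label{LemRichness}
Let $\tau\mapsto M_\tau$ be a continuous map from a compact metric space to the positive admissible functions, equipped with the $C^2$ norm. Let $\eps>0$.

Then there are $N$, a positive definite form $W$, and vectors $\nu_\tau$ such that each $(W,\nu_\tau)$ is an admissible system, its profile $\widetilde M_\tau$ is continuous in $\tau$ with respect to the $C^2$ norm, and
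$$
\|\widetilde M_\tau-M_\tau\|_{C^2}<\eps\quad\text{ for all }\tau.
$$
\end{lem}
\begin{proof}
Take a large even integer $k$. The Fej\'er mean of degree $k$ of $M_\tau^{-1/2}$ is close to $M_\tau^{-1/2}$ in $C^2$, uniformly in $\tau$. It equals $r_\tau(-\sin\theta,\cos\theta,0,\dots,0)$ for a homogeneous polynomial $r_\tau$ of degree $k$ on $\R^d$, which we take to be $O(3)$-invariant when $d=4$. Write
$$
r_\tau(\xi)=\nu_\tau\cdot\xi^{\otimes k}
$$
with a symmetric tensor $\nu_\tau\in(\R^d)^{\otimes k}=:\R^N$. This tensor is non-zero and continuous in $\tau$.

For $U$ with values in $(\R^d)^{\otimes k}$ and $K>0$, define
$$
W(\nabla U):=|\nabla U|^2+K\sum_{a=1}^k\ \sum_{1\le i<j\le d}|\partial_{x_i}U^{a,j}-\partial_{x_j}U^{a,i}|^2,
$$
where $U^{a,j}$ is the part of $U$ whose $a$-th index is $j$. After the Fourier transform in $x$, the energy density becomes
$$
|\partial_y\hat U|^2+|\xi|^2\big\langle(I+K\mathcal C(\omega))\hat U,\hat U\big\rangle,\qquad\omega=\xi/|\xi|,
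$$
where $\mathcal C(\omega)$ is the sum over $a$ of the projection $I-\omega\otimes\omega$ acting on the $a$-th index.

These $k$ projections commute. Hence $\mathcal C(\omega)=\sum_{j=0}^kj\,\Pi_j(\omega)$, where the spectral projections $\Pi_j(\omega)$ are polynomials in $\omega$, and $\Pi_0(\omega)$ projects onto $\omega^{\otimes k}$. With $\mathcal B=|\xi|(I+K\mathcal C(\omega))^{1/2}$, we have $\hat U_g=e^{-y\mathcal B}\mathcal B^{-1}\nu_\tau\,\hat g$. The symbol $m_\tau$ of $(W,\nu_\tau)$ is thus given by
$$
\frac{|\xi|}{m_\tau(\xi)}=r_\tau(\omega)^2+\sum_{j=1}^k(1+Kj)^{-1/2}|\Pi_j(\omega)\nu_\tau|^2.
$$
It is smooth outside the origin and has the symmetries of $r_\tau$. As $K\to\infty$, the last sum tends to $0$ in $C^2$, uniformly in $\tau$. It remains to take $k$ large, and then $K$ large.
\end{proof}

\subsection{Reduction to the circle}
Let $\cH$ be the real space $H^{1/2}(\T)$ when $d=2$, and its subspace of odd functions when $d=4$. We identify the dual $\cH^*$ with $H^{-1/2}(\T)$, respectively with its odd elements. Set
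$$
\sigma:=1\ \text{ if }d=2,\qquad\sigma:=\sgn(\sin\theta)\ \text{ if }d=4,
$$
and define the cones
$$
\cK:=\{u\in\cH:\sigma u\ge0\},\qquad\cK^*:=\{f\in\cH^*:\langle f,v\rangle\ge0\text{ for all }v\in\cK\}.
$$

Let $\mu_\lambda$ be the operator that multiplies $e^{i\ell\theta}$ by
$$
\mu_\lambda(\ell):=2^{\lambda+1}\frac{\Gamma\big(\frac{|\ell|+\lambda+2}2\big)}{\Gamma\big(\frac{|\ell|-\lambda}2\big)},
$$
and put
$$
\cJ g:=g_\rp+Hg_\ra,\qquad T_\lambda:=\cJ\mu_\lambda.
$$
The operator $\cJ$ is orthogonal on every $H^s(\T)$. Homogeneous solutions come from the problem
\begin{equation}
\label{EqnCircle}
T_{\lambda-1}f=M\,T_\lambda u,\qquad u\in\cK,\quad f\in\cK^*,\quad\langle f,u\rangle=0.
\end{equation}

\begin{lem}
\label{LemReduction}
Let $M$ be the profile of an admissible system, and let $\lambda\in(\frac12,1)$. Set $\kappa=\lambda$ if $d=2$, and $\kappa=\lambda-1$ if $d=4$.

If \eqref{EqnCircle} has a solution with $u\neq0$, then \eqref{TOP} has a global solution that is homogeneous of degree $\kappa$, and whose trace $\nu\cdot U(\cdot,0)$ and pressure do not vanish identically.
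\end{lem}
\begin{proof}
\mbox{}\\
\textit{Step 1: The trace and the pressure.}

When $d=2$, write $x=r(\cos\theta,\sin\theta)$ and set
$$
u^\sharp=r^\kappa u(\theta),\qquad f^\sharp=r^{\kappa-1}f(\theta).
$$
When $d=4$, let $r=|x|$ and $x_1=r\cos\theta$ with $\theta\in[0,\pi]$, and set
$$
u^\sharp=r^\kappa\frac{u(\theta)}{\sin\theta},\qquad f^\sharp=r^{\kappa-1}\frac{f(\theta)}{\sin\theta}.
$$
The functions $\sin\ell\theta/\sin\theta$ are the zonal harmonics of degree $\ell-1$ on $\mathbb S^3$. So division by $\sin\theta$ identifies the odd elements of $H^s(\T)$ with the zonal elements of $H^s(\mathbb S^3)$, and it preserves the pairing up to a positive factor. In both cases, the angular parts of $u^\sharp$ and $f^\sharp$ lie in $H^{1/2}(\mathbb S^{d-1})$ and $H^{-1/2}(\mathbb S^{d-1})$, are non-negative, and have zero pairing.

Let $Y$ be a spherical harmonic of degree $j$, and let $s>-d$. Outside the origin, the Fourier transform of $|x|^sY(x/|x|)$ is
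$$
i^{-j}2^{s+d}\pi^{d/2}\frac{\Gamma\big(\frac{j+s+d}2\big)}{\Gamma\big(\frac{j-s}2\big)}|\xi|^{-s-d}\,Y(\xi/|\xi|).
$$
This is \cite[Chapter IV, \S4]{SW}, continued analytically in $s$.

It follows, in both dimensions, that the angular parts of $\widehat{u^\sharp}$ and $\widehat{f^\sharp}$ are obtained by applying the multipliers $i^{-|\ell|}\mu_\lambda(\ell)$ and $i^{-|\ell|}\mu_{\lambda-1}(\ell)$ to $u$ and $f$. This holds up to a common constant and, when $d=4$, up to division by the sine of the angle. Now $i^{-|\ell|}$ equals $i^{-\ell}$ for even $\ell$ and $i^{-\ell}\sgn\ell$ for odd $\ell$, and the multiplier $i^{-\ell}$ is a rotation by $\pi/2$. At the angle $\theta+\pi/2$, these angular parts are therefore
$$
(T_\lambda u)_\rp+i(T_\lambda u)_\ra\quad\text{ and }\quad(T_{\lambda-1}f)_\rp+i(T_{\lambda-1}f)_\ra.
$$
Since $M$ is periodic, \eqref{EqnCircle} gives
\begin{equation}
\label{EqnFourierRelation}
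\widehat{f^\sharp}=m\,\widehat{u^\sharp}\quad\text{ in }\R^d\setminus\{0\}.
\end{equation}
As $u^\sharp$ is not a polynomial, we have $f^\sharp\neq0$.
\\ \\
\textit{Step 2: Extension to the half-space.}

Take $0\le\zeta\in C_c^\infty((1,2))$ with $\int_0^\infty\zeta(t)\,dt/t=1$, and let $g=\zeta(|x|)f^\sharp\in H^{-1/2}(\R^d)$. The map $U_g$ is smooth near the origin. Let $c=U_g(0)$ if $\kappa>0$, and $c=0$ if $\kappa<0$. Define
$$
U(X):=\int_0^\infty t^\kappa\big(U_g(X/t)-c\big)\frac{dt}t.
$$
For small $t$, the map $t^\kappa U_g(\cdot/t)$ has $\dot H^1$ norm $Ct^{\kappa+(d-1)/2}$, and this exponent is positive. For large $t$, the $C^1$ norm of $t^\kappa(U_g(\cdot/t)-c)$ on a bounded set is $O(t^{\kappa-1})$ if $\kappa>0$, and $O(t^\kappa)$ if $\kappa<0$. So the integral converges in $H^1$ on bounded sets, and $U$ is homogeneous of degree $\kappa$. By scaling, the integral of the traces also converges as a tempered distribution.

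For $V\in H^1$ with bounded support, we have
\begin{equation}
\label{EqnWeakForm}
\int_{\UH}W(\nabla U,\nabla V)=\int_0^\infty\big\langle\zeta(|x|/t)f^\sharp,\nu\cdot V\big\rangle\frac{dt}t.
\end{equation}
By \eqref{EqnSymbol} and \eqref{EqnFourierRelation}, the Fourier transform of $\nu\cdot U(\cdot,0)-u^\sharp$ is supported at the origin. This difference is a polynomial that is homogeneous of non-integer degree, so it vanishes.

Finally, suppose that $V$ satisfies the constraint and that $V-U$ has bounded support. For each $t$, we have $\langle\zeta(|x|/t)f^\sharp,u^\sharp\rangle=0$ and $\langle\zeta(|x|/t)f^\sharp,\nu\cdot V\rangle\ge0$. Thus \eqref{EqnWeakForm} gives $\int W(\nabla U,\nabla(V-U))\ge0$, and $U$ is a solution with pressure $f^\sharp$.
\end{proof}

\subsection{The critical degree}
We have $\mu_1(\ell)=\ell^2-1$ and $\mu_0(\ell)=|\ell|$. For $\lambda=1$, the equation in \eqref{EqnCircle} therefore reads
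\begin{equation}
\label{EqnCritical}
Hf_\rp'=-M\,Lu_\rp,\qquad f_\ra'=M\,HLu_\ra.
\end{equation}

\begin{defi}
\label{DefModel}
A \textit{model} is a triple $(u,f,M)$, where $M$ is a positive admissible function, and $u\in\cK\cap W^{2,q}(\T)$ and $f\in\cK^*\cap W^{1,q}(\T)$ for some $q>1$. We require that \eqref{EqnCritical} holds, that $u\not\equiv0$ and $uf\equiv0$, and that $|u|+|f|$ has finitely many zeros.

For a model, we write
$$
P:=\{u\ne0\},\qquad\cH_P:=\{v\in\cH:v=0\text{ a.e. outside }P\}.
$$
\end{defi}
The set $P$ is a finite union of open intervals, and $C_c^\infty(P)\cap\cH$ is dense in $\cH_P$.

For $\lambda$ near $1$ and admissible $\rho$, let $A(\lambda,\rho)v$ be the unique $g$ of mean zero for which $T_{\lambda-1}g-\rho\,T_\lambda v$ is constant. It is well defined because $\mu_{\lambda-1}(\ell)\ne0$ for $\ell\neq0$. The equation in \eqref{EqnCircle} is equivalent to
\begin{equation}
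\label{EqnSplit}
f=A(\lambda,M)u+[f],\qquad[M\,T_\lambda u]=\mu_{\lambda-1}(0)[f].
\end{equation}
Let $\mathcal Y:=\R$ if $d=2$, and $\mathcal Y:=\{0\}$ if $d=4$. Both sides of the second equation lie in $\mathcal Y$.

\begin{defi}
\label{DefNonDeg}
A model is \textit{non-degenerate} if $(\psi,b)=(0,0)$ is the only element of $\cH_P\times\mathcal Y$ such that
\begin{equation}
\label{EqnCokernel}
\big\langle A(1,M)v+A(1,\rho)u,\psi\big\rangle+b\int_\T\big(M\,T_1v+\rho\,T_1u\big)=0
\end{equation}
for all $v\in\cH_P$ and all admissible $\rho$.
\end{defi}

The function $g=A(1,\rho)u$ satisfies $g_\rp=-|D|^{-1}(\rho Lu_\rp)$ and $g_\ra'=\rho HLu_\ra$. So \eqref{EqnCokernel} with $v=0$ gives the pointwise identity
\begin{equation}
\label{EqnPointwise}
\big(|D|^{-1}\psi_\rp+b\big)Lu_\rp+\chi\,HLu_\ra=0\quad\text{ a.e.,}
\end{equation}
where $\chi$ is the antiperiodic primitive of $\psi_\ra$. Here we used that the left-hand side is periodic and, when $d=4$, even.

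\vem

Both of our models have the following geometry. We are given five intervals $(\alpha_j,\beta_j)$, whose closures are disjoint modulo $\pi$, and points $\gamma_j\in(\alpha_j,\beta_j)$. These intervals and their translates by $\pi$ are called \textit{gaps}. The ten open intervals between them are called \textit{arcs}. For a choice of sign, define
\begin{equation}
\label{EqnR}
R(\theta):=\pm\prod_{j=1}^5\frac{\sin(\theta-\gamma_j)}{\sin(\theta-\alpha_j)\sin(\theta-\beta_j)}.
\end{equation}
As a function of $z$, it is holomorphic in the open disc. Its only zero there is $z=0$, of order five. On $\T$, it is real and antiperiodic, and it has opposite signs on consecutive arcs. We call an arc \textit{positive} or \textit{negative} according to the sign of $R$.

A holomorphic function has a \textit{square root singularity} at the left endpoint $\alpha$ of a gap if, near $\alpha$ in $\{\im\theta\ge0\}$, it has the form
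\begin{equation}
\label{EqnSquareRoot}
(\alpha-\theta)^{-1/2}h_1(\theta)+ih_2(\theta).
\end{equation}
Here $h_1$ and $h_2$ are real-analytic and real on the real axis, $h_1(\alpha)\neq0$, and the root is positive for $\theta<\alpha$. In the gap, we have $(\alpha-\theta)^{-1/2}=i(\theta-\alpha)^{-1/2}$. At a right endpoint $\beta$, we use $(\theta-\beta)^{-1/2}$ instead.

\begin{lem}
\label{LemWeierstrass}
Let $F$ and $G$ be holomorphic in the disc with
$$
iFG=R.
$$
Suppose that one of them is smooth and non-zero up to the arcs, and has square root singularities at their endpoints. Then $M:=|G|/|F|$ is smooth and positive on the arcs, and extends across their endpoints as a positive real-analytic function.

Suppose further that
$$
F=Lu_\ra+iHLu_\ra,\qquad G=f_\rp'+iHf_\rp',
$$
and that, on the arcs,
\begin{equation}
\label{EqnOnArcs}
u_\rp=(\sgn R)\,u_\ra,\qquad f_\ra=-(\sgn R)f_\rp.
\end{equation}
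Then \eqref{EqnCritical} holds on the arcs.
\end{lem}
\begin{proof}
On the arcs, $M=|R|/|F|^2=|G|^2/|R|$. For $\theta<\alpha$, the squared modulus of \eqref{EqnSquareRoot} is $h_1^2/(\alpha-\theta)+h_2^2$. Since $R$ has a simple pole at $\alpha$, the first claim follows at $\alpha$, and similarly at $\beta$.

On the arcs we also have $G=-iR\bar F/|F|^2=-i(\sgn R)M\bar F$, that is,
$$
\im G=-(\sgn R)M\re F,\qquad\re G=-(\sgn R)M\im F.
$$
With \eqref{EqnOnArcs}, these are the two equations in \eqref{EqnCritical}.
\end{proof}

\section{Solutions with prescribed displacement}
In this section $d=2$. We prescribe $w=u_\ra$, and hence $F$. For $G=R/(iF)$ to be holomorphic, we need to control the zeros of $F$ in the disc.

For antiperiodic $w$, write
$$
F[w]:=Lw+iHLw.
$$
Since $L$ annihilates $e^{\pm i\theta}$, this is $z^3$ times a holomorphic function of $z^2$. We begin with a smooth $w$ that changes sign ten times while $F[w]$ has no further zeros.

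\begin{lem}
\label{LemSmoothStart}
There is a smooth antiperiodic function $w_1$ with exactly ten zeros such that $F_1=F[w_1]$ has the following properties:
\begin{enumerate}[1)]
\item $F_1/z^3$ has no zeros in the closed disc;
\item for each zero $s$ of $w_1$, there is $b_s\neq0$ such that, near $s$,
$$
w_1=-b_s\sin(\theta-s),\qquad\re F_1=0,\qquad b_s\im F_1>0.
$$
\end{enumerate}
\end{lem}
\begin{proof}
From $16\sin^5\theta=10\sin\theta-5\sin3\theta+\sin5\theta$, we get
$$
F[\sin^5\theta]=-\tfrac i2z^3(5-3z^2).
$$
Fix distinct small numbers $\theta_1,\dots,\theta_5$, and let $w_0=\prod_j\sin(\theta-\theta_j)$. This function has ten simple zeros. For $F_0=F[w_0]$, the quotient $F_0/z^3$ has no zeros in the closed disc, by continuity.

We now correct the phase of $F_0$ at the zeros of $w_0$, in the spirit of the L\'opez--Ros deformation of minimal surfaces \cite{LR}. Choose small disjoint closed intervals $I_j$ centered at $\theta_j$ on which $w_0'\neq0$. In a neighborhood of $I_j$, choose a smooth real function $\phi_j$ such that
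$$
e^{i\phi_j}F_0=-i\sgn(w_0'(\theta_j))\,|F_0|.
$$
Let $\zeta\in C_c^\infty((-2,2))$ be equal to $1$ on $[-1,1]$. For $\mathbf s=(s_1,\dots,s_5)\in\prod_jI_j$ and small $\eps$, let $\phi$ be the periodic extension of
$$
\sum_j\zeta\Big(\frac{\theta-s_j}\eps\Big)\phi_j(\theta),
$$
and set
$$
F_1:=F_0\exp\big(i(\phi+iH\phi)\big).
$$
Then $F_1$ is smooth in the closed disc, and is $z^3$ times a zero-free holomorphic function of $z^2$. Hence $F_1=F[w_1]$ for a unique antiperiodic $w_1$ with the same coefficients of $e^{\pm i\theta}$ as $w_0$.

Since $|\phi|\le C$, $|\phi'|\le C/\eps$, and the support of $\phi$ is within $2\eps$ of the set $E=\{s_1,\dots,s_5\}+\pi\Z$, we have
$$
|H\phi|\le\frac{C\eps}{\eps+\dist(\theta,E)}.
$$
So $F_1\to F_0$ in $L^1(\T)$ as $\eps\to0$, and $w_1\to w_0$ in $C^1$, uniformly in $\mathbf s$.

Fix $\eps$ small. Then $w_1$ has exactly one zero in each $I_j$, and no others modulo $\pi$. This zero is continuous in $\mathbf s$, and $w_1'$ has the sign of $w_0'$ on $I_j$. By Brouwer's theorem, we can choose $\mathbf s$ so that this zero is $s_j$ for each $j$.

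Near $s_j$ we have $F_1=-i\sgn(w_0'(\theta_j))|F_1|$, and thus $Lw_1=0$. This gives 2) at $s_j$. Antiperiodicity gives it at $s_j+\pi$.
\end{proof}

Next we open each zero into a gap.

\begin{lem}
\label{LemOpenGaps}
There are gaps as in Section 3.3 and an antiperiodic function $w$, in $W^{2,q}$ for all $q<2$, that vanishes on the gaps and has alternating strict signs on the arcs. Moreover, $F=F[w]$ has the following properties:
\begin{enumerate}[1)]
\item $F$ has square root singularities at the endpoints of the gaps;
\item at all other points of the closed disc, $F/z^3$ is smooth and non-zero;
\item on each gap, $\im F$ has the sign that $w$ has on the preceding arc.
\end{enumerate}
\end{lem}
\begin{proof}
Fix a small $\eps$ such that part 2) of Lemma \ref{LemSmoothStart} holds on the intervals $[s-\eps,s+\eps]$, and such that these are disjoint. Take cut-off functions $\zeta_1,\zeta_2\ge0$, where $\zeta_1\in C_c^\infty((-\eps,\eps))$ equals $1$ on $[0,\eps/2]$, and $0\not\equiv\zeta_2\in C_c^\infty((\eps/2,\eps))$. For small $\delta$, let $p$ be the odd function that vanishes on $[0,\delta]$ and satisfies
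$$
p(t)=a_1\frac{\delta\,\zeta_1(t)}{t\sqrt{t^2-\delta^2}}-a_2\zeta_2(t)\quad\text{ for }t>\delta.
$$
The constants $a_1,a_2$ are determined by
$$
\int_0^\eps p\cos t\,dt=1,\qquad\int_0^\eps p\sin t\,dt=0.
$$
As $\delta\to0$, we have $a_1\to2/\pi$ and $a_2=O(\delta|\log\delta|)$. Consequently,
\begin{equation}
\label{EqnSmallMoment}
\int|t\,p|\,dt\to0,\qquad p\to0\ \text{ in }C^1(\{|t|\ge\eps/4\}).
\end{equation}
Since $p$ is odd, it follows that $Hp\to0$ uniformly outside $(-\eps/2,\eps/2)$.

Let $y(t)=\int_0^t\sin(t-t')p(t')\,dt'$. Then $Ly=p$, $y=0$ on $[-\delta,\delta]$, and $y=\sin t$ near $t=\pm\eps$. For $t\in[0,\eps]$, we have
$$
y(t)-\sin t=\int_t^\eps\sin(t'-t)p(t')\,dt',
$$
which tends to $0$ uniformly by \eqref{EqnSmallMoment}. As $p>0$ on $(\delta,\eps/2]$, we conclude that $y>0$ on $(\delta,\eps]$ for small $\delta$.

Define $w=-b_sy(\theta-s)$ on each $[s-\eps,s+\eps]$, and $w=w_1$ elsewhere. The gaps are the intervals $(s-\delta,s+\delta)$, and $w$ has the required signs. We have
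$$
F=F_1-\sum_sb_s\,(p+iHp)(\cdot-s).
$$
Near an endpoint of a gap, $\re F$ is the real part of the first term of \eqref{EqnSquareRoot}, or of its analogue at $\beta$, for a suitable $h_1$. The difference between $F$ and this term extends analytically by reflection. This gives 1), and the smoothness in 2).

To exclude zeros, we compare $F$ with $F_1$ on $\T$ for small $\delta$.

If $\theta$ has distance at least $\eps/2$ from every $s$, then $F/F_1$ is close to $1$.

If $\delta<|\theta-s|\le\eps/2$, then $F_1$ is imaginary and $\re F\neq0$. So $F/F_1$ is not real.

If $|t|<\delta$, the parts of $p$ that contain $\zeta_1$ contribute negatively to $Hp(t)$, so $Hp(t)\le o(1)$. The terms from the other zeros tend to $0$. Therefore, in the gap around $s$,
$$
\re F=0,\qquad b_s\im F\ge b_s\im F_1-o(1)>0.
$$
This proves 3), and shows that $F/F_1>0$ in the gaps.

Finally, consider points of the disc near an endpoint of a gap, say with $b_s>0$. There $F$ is asymptotic to $c(\alpha-\theta)^{-1/2}$ or to $-c(\theta-\beta)^{-1/2}$, with $c>0$. Both have non-negative imaginary part, while $F_1$ is close to a positive multiple of $i$. So $F/F_1$ is not a non-positive real number there.

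Thus the holomorphic function $F/F_1$ omits $(-\infty,0]$ on $\T$, away from the endpoints, and on all circles $\{|z|=r\}$ with $r$ close to $1$. By the argument principle, it has no zeros.
\end{proof}

We can now prove the main lemma of this section:
\begin{lem}
\label{LemModel2}
For $d=2$, there is a non-degenerate model.
\end{lem}
\begin{proof}
\mbox{}\\
\textit{Step 1: The functions on the arcs.}

Take $w$ and $F$ from Lemma \ref{LemOpenGaps}. Let $\gamma_j$ be the midpoints of the gaps, and choose the sign in \eqref{EqnR} so that $Rw>0$ on the arcs. Set
$$
u:=w+|w|,\qquad G:=\frac R{iF}.
$$
Then $u_\ra=w$ and $u_\rp=|w|$. We have $u\in W^{2,q}$ for $q<2$, and $P$ is the union of the positive arcs.

The function $G$ is holomorphic in the disc, periodic, and vanishes at $z=0$. It grows at most like the inverse square root of the distance to the endpoints of the gaps. So $G=\varphi'+iH\varphi'$ for a periodic $\varphi\in W^{1,q}$. Adding a constant, we assume $\varphi>0$.

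Let $f_\rp:=\varphi$. On the arcs, let $f_\ra:=-(\sgn R)\varphi$ and $M:=|G|/|F|$. By Lemma \ref{LemWeierstrass}, \eqref{EqnCritical} holds there. We have $f=0$ on the positive arcs, and $f=2\varphi>0$ on the negative ones.
\\ \\
\textit{Step 2: Filling the gaps.}

On the gaps, $F$ is imaginary and $G=-R/\im F$ is real. So the first equation in \eqref{EqnCritical} holds there for any $M$.

Up to a translation by $\pi$, each gap $(\alpha,\beta)$ is preceded by a positive arc. Then $\im F>0$ in the gap. Also, $R<0<G$ on $(\alpha,\gamma)$ and $G<0<R$ on $(\gamma,\beta)$.

Extend $M$ to the gap as a smooth positive function that agrees with its analytic extension near the endpoints, and such that
$$
\int_\alpha^\gamma M\im F=\varphi(\alpha),\qquad\int_\gamma^\beta M\im F=\varphi(\beta).
$$
To do so, take an extension for which both integrals are small, and add multiples of two bump functions. In the gap, define $f_\ra(\theta):=\int_\gamma^\theta M\im F$. Extend $M$ periodically and $f_\ra$ antiperiodically. Then $f_\ra$ is continuous, and \eqref{EqnCritical} holds on $\T$.

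On $(\alpha,\gamma]$, we have $f_\ra\le0$, and $\varphi+f_\ra$ increases strictly from $0$. On $[\gamma,\beta)$, we have $f_\ra\ge0$, and $\varphi-f_\ra$ decreases strictly to $0$. Hence $|f_\ra|<\varphi$ in the gap, and $f>0$ on all gaps. So $(u,f,M)$ is a model.
\\ \\
\textit{Step 3: Non-degeneracy.}

Suppose that $(\psi,b)$ satisfies \eqref{EqnCokernel}. On the gaps, $Lu_\rp=0$ and $HLu_\ra\neq0$, so \eqref{EqnPointwise} gives $\chi=0$ there. Since $\psi$ is supported in $\overline P$, the periodic function $\eta$ that equals $(\sgn R)\chi$ on the arcs and $0$ on the gaps is a primitive of $\psi_\rp$. It belongs to $H^{3/2}(\T)$, and $|D|^{-1}\psi_\rp=-H\eta$.

The function $Z:=\eta+i(H\eta-b)$ is holomorphic in the disc and continuous up to the boundary. On the arcs, \eqref{EqnPointwise} says
$$
-\im Z\re F+\re Z\im F=0.
$$
On the gaps, $Z$ and $F$ are both imaginary. So $Z/F$ is real on $\T$. It is continuous up to $\T$, and its only singularity in the disc is a pole of order at most three at $z=0$. By reflection, it is a trigonometric polynomial of degree at most three.

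This polynomial vanishes at the twenty endpoints of the gaps, so $Z=0$. Therefore $\eta=0$, $b=0$ and $\chi=0$, which gives $\psi=0$.
\end{proof}

\section{Solutions with prescribed pressure}
In this section $d=4$, so $u$ and $f$ must be odd. We can no longer add a large constant to $f_\rp$, but we can add a large multiple of $\sin\theta$ to $u_\ra$. Accordingly, we exchange the roles of $F$ and $G$ and prescribe $\varphi=f_\rp$. The required function comes from a conformal map.

\begin{lem}
\label{LemConformal}
There are gaps $(\alpha_j,\beta_j)$, in increasing order inside $(0,\pi)$, and points $\gamma_j$ in them, all arranged symmetrically about $\pi/2$, for which the following holds.

There is an odd periodic function $\varphi$, in $W^{1,q}$ for all $q<2$, that vanishes on the gaps and satisfies
$$
\varphi>0\ \text{ on }(0,\alpha_1)\cup(\beta_2,\alpha_3),\qquad\varphi<0\ \text{ on }(\beta_1,\alpha_2).
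$$
The function $G=\varphi'+iH\varphi'$ has square root singularities at the endpoints of the gaps, and is smooth in the rest of the closed disc. Its zeros there are a double zero at $z=0$ and simple zeros at the points $\gamma_j$ and $\gamma_j+\pi$.
\end{lem}
\begin{proof}
Let $\Omega_0\subset\{|\im\omega|<2\pi\}\subset\C$ be a smooth bounded convex domain, symmetric about the real axis, with
$$
\Omega_0\cap\{|\im\omega|\le4\}=\{|\re\omega|<1,\ |\im\omega|\le4\}.
$$
Let $\Omega$ be obtained by removing the five slits
$$
[\tfrac12,1]\pm i\pi,\qquad[-1,-\tfrac12]\pm i\pi,\qquad[-1,-\tfrac12].
$$
Let $\Phi$ be the conformal map from the disc onto $\Omega$ with $\Phi(0)=0$ and $\Phi'(0)>0$. It commutes with conjugation, and has $\Phi(1)=1$ and $\Phi(-1)=-\frac12$. Define
$$
\varphi:=\re\big(-ie^{\Phi(z^2)}\big)=e^{\re\Phi(z^2)}\sin\big(\im\Phi(z^2)\big).
$$
This function is odd and periodic. As $\theta$ runs through $(0,\pi)$, the point $\Phi(e^{2i\theta})$ travels once around $\partial\Omega$. Let $(\alpha_j,\beta_j)$ be the intervals spent on the slits, and let $\gamma_j$ correspond to their tips. The signs of $\varphi$ are as stated.

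Differentiating in $\theta$ gives
$$
G=2z^2\,\Phi'(z^2)\,e^{\Phi(z^2)}.
$$
The derivative $\Phi'$ is smooth and non-zero in the disc and up to the smooth parts of $\partial\Omega$, by the Kellogg--Warschawski theorem \cite[Chapter 3]{P}. At a tip the interior angle is $2\pi$, so $\Phi'$ has a simple zero by reflection.

At the base of a slit, two segments meet at a right angle. By reflection, $\Phi(e^{2i\theta})$ is an analytic function of $(\alpha_j-\theta)^{1/2}$, or of $(\theta-\beta_j)^{1/2}$, with non-zero derivative. Since $-ie^{\Phi(z^2)}$ is imaginary on the gap, its derivative $G$ has a square root singularity.
\end{proof}

The main lemma of this section is:
\begin{lem}
\label{LemModel4}
For $d=4$, there is a non-degenerate model.
\end{lem}
\begin{proof}
\mbox{}\\
\textit{Step 1: The functions on the arcs.}

Take $\varphi$ and $G$ from Lemma \ref{LemConformal}. Choose the sign in \eqref{EqnR} so that the arc containing $0$ is negative. Then $R$ is even, and $\sgn R=-\sigma\sgn\varphi$ on the arcs, apart from the points $0$ and $\pi$. Set
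$$
f:=\varphi+\sigma|\varphi|,\qquad F:=\frac R{iG}.
$$
The function $f$ is odd, with $f_\rp=\varphi$ and $f_\ra=\sigma|\varphi|$. We have $\sigma f>0$ on the negative arcs, except at $0$, and $f=0$ elsewhere.

The function $F$ is holomorphic, antiperiodic, and vanishes to third order at $z=0$. It is regular at the points $\gamma_j$, and lies in the Hardy class for $q<2$. Since $G(-\theta)=\overline{G(\theta)}$ on $\T$, the real part of $F$ is odd. Hence $F=Lw+iHLw$ for an odd antiperiodic $w\in W^{2,q}$.

We are free to add a multiple of $\sin\theta$ to $w$. Since $w\in C^1$, a large multiple gives $w>0$ on $(0,\pi)$. We also use this freedom in Step 2.

Let $u_\ra:=w$. On the arcs, let $u_\rp:=(\sgn R)w$ and $M:=|G|/|F|$. By Lemma \ref{LemWeierstrass}, \eqref{EqnCritical} holds there. We have $u=2w$ on the positive arcs, and $u=0$ on the negative ones.
\\ \\
\textit{Step 2: Filling the gaps.}

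On the gaps, $G$ is imaginary and $F=-R/\im G$ is real. So the second equation in \eqref{EqnCritical} holds there for any $M$.

Let $(\alpha,\beta)\subset(0,\pi)$ be a gap, and let $\iota=\pm1$ be the sign of the preceding arc. Just before $\alpha$, we have $\iota\varphi<0$, and so $\iota\re G\to+\infty$ there. By \eqref{EqnSquareRoot}, $\iota\im G$ is positive on $(\alpha,\gamma)$, and it is negative on $(\gamma,\beta)$. The function $\iota R$ has the opposite signs. Hence
\begin{equation}
\label{EqnFPositive}
Lw=F>0\quad\text{ in }(\alpha,\beta).
\end{equation}

We look for $u_\rp=\iota y$. With $g:=|\im G|/M$, the first equation in \eqref{EqnCritical} becomes
$$
Ly=-g\ \text{ on }(\alpha,\gamma),\qquad Ly=g\ \text{ on }(\gamma,\beta).
$$
We need $y$ to agree to first order with $w$ at $\alpha$, and with $-w$ at $\beta$. We ask in addition that $y(\gamma)=0$ and $y'(\gamma)=-k$, for a large constant $k$.

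Let $w_\alpha$ and $w_\beta$ be the functions in the kernel of $L$ that agree with $w$ to first order at $\alpha$ and at $\beta$. Our requirements are equivalent to
\begin{align*}
\int_\alpha^\gamma\sin(\gamma-t)\,g\,dt&=w_\alpha(\gamma),&\int_\alpha^\gamma\cos(\gamma-t)\,g\,dt&=k+w_\alpha'(\gamma),\\
\int_\gamma^\beta\sin(t-\gamma)\,g\,dt&=w_\beta(\gamma),&\int_\gamma^\beta\cos(t-\gamma)\,g\,dt&=k-w_\beta'(\gamma).
\end{align*}
After adding a large multiple of $\sin\theta$ to $w$, we have $w_\alpha(\gamma)>0$ and $w_\beta(\gamma)>0$ for each of the five gaps. For large $k$, the pair of right-hand sides in the first line then lies in the open sector swept out by the rays through $(\sin s,\cos s)$ with $0<s<\gamma-\alpha$. The same holds for the second line, with $0<s<\beta-\gamma$.

Start with a smooth positive extension of $M$ that is analytic near the endpoints, is constant near $\gamma$, and makes the four integrals small. Then add to $1/M$ positive multiples of two bump functions in each half of the gap. This achieves the four identities.

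The data are symmetric about $\pi/2$, so we can do this with $M(\pi-\theta)=M(\theta)$ and $u_\rp(\pi-\theta)=-u_\rp(\theta)$. Extend $M$ and $u_\rp$ periodically. Then $M$ is admissible, $u$ is odd and lies in $W^{2,q}$, and \eqref{EqnCritical} holds on $\T$.

It remains to check the sign of $u$. On $(\alpha,\gamma)$, an interval shorter than $\pi$, we have $Ly<0$, $y(\alpha)>0$ and $y(\gamma)=0$. So $y>0$ there. By \eqref{EqnFPositive}, we also have $L(w-y)>0$ there, and $w-y$ vanishes to first order at $\alpha$. So $y<w$. In the same way, $-w<y<0$ on $(\gamma,\beta)$. Thus $|u_\rp|<w$ in the gap, and $\sigma u>0$ on all gaps. Hence $(u,f,M)$ is a model, and $P$ does not meet the negative arcs.
\\ \\
\textit{Step 3: Non-degeneracy, the periodic part.}

Suppose that $\psi$ satisfies \eqref{EqnCokernel}, where now $b=0$. Let $\eta$ be the primitive of $\psi_\rp$ with mean zero, and let $Z:=\eta+iH\eta$. This function is holomorphic in the disc and continuous up to the boundary. Multiplying \eqref{EqnPointwise} by $M$ and using \eqref{EqnCritical}, we get
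\begin{equation}
\label{EqnPointwise4}
\im G\,\im Z+\chi f_\ra'=0.
\end{equation}

On the gaps, $f_\ra'=\re G=0$, so $\re(GZ)=0$. On each negative arc, $\psi=0$, so $\eta+\chi$ is a constant $c$. There $f_\ra'=\varphi'=\re G$, and \eqref{EqnPointwise4} gives $\re(GZ)=c\varphi'$. By periodicity,
$$
\re(GZ)=(c\varphi)'\quad\text{ on }\T,
$$
where $c$ is even, periodic, and constant on each arc.

Let $c_0,c_1,c_2$ be the values of $c$ on
$$
J_0=(0,\alpha_1),\qquad J_1=(\beta_1,\alpha_2),\qquad J_2=(\beta_2,\alpha_3),
$$
and let $h=(c-c_1)\varphi$. The function $G(Z-c_1)$ is in the Hardy class and vanishes at $z=0$, so it equals $h'+i|D|h$. It vanishes at $\gamma_1$ and $\gamma_2$, because $G$ does. As $h$ is odd and periodic, and vanishes near $\gamma_i$, we obtain for $i=1,2$
$$
0=|D|h(\gamma_i)=-\frac1\pi\int_0^\pi\frac{h(t)\,dt}{\sin^2(\gamma_i-t)}=-\frac{\sin2\gamma_i}\pi\int_0^{\pi/2}\frac{h(t)\sin2t}{(\sin^2t-\sin^2\gamma_i)^2}\,dt.
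$$
That is, $(c_0-c_1)V_0+(c_2-c_1)V_2=0$, where
$$
V_j:=\bigg(\int_{J_j}\frac{\varphi(t)\sin2t}{(\sin^2t-\sin^2\gamma_i)^2}\,dt\bigg)_{i=1,2}\in\R^2.
$$
Both vectors have positive entries. Since $J_0$ lies to the left of $\gamma_1$, and $J_2$ to the right of $\gamma_2$, the first entry of $V_0$ is the larger one, while the second entry of $V_2$ is the larger one. They are therefore independent, and $h=0$. So $Z$ is constant and $\psi_\rp=0$.
\\ \\
\textit{Step 4: Non-degeneracy, the antiperiodic part.}

Now $\psi=\chi'$ is antiperiodic and vanishes on the negative arcs. Hence $\chi$ is constant on every arc. By \eqref{EqnPointwise4}, these constants are zero.

Apply \eqref{EqnCokernel} with $\rho=0$ and $v\in C_c^\infty(P)\cap\cH$. This gives
$$
0=-\int_\T\chi M\,HLv_\ra=\big\langle LH(M\chi),v\big\rangle.
$$
The distribution $LH(M\chi)$ is odd, so it vanishes in $P$. Thus the holomorphic function $L\big(M\chi+iH(M\chi)\big)$ has zero boundary values on an interval inside a positive arc, and so it vanishes identically. Then $L(M\chi)=0$ on $\T$. Since $\chi$ vanishes on an interval, we conclude that $\chi=0$ and $\psi=0$.
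\end{proof}

\section{Solutions with prescribed homogeneity}
We now perturb a non-degenerate model. The aim is to solve \eqref{EqnCircle} with $\lambda<1$, and with a profile that comes from a system. We begin with the mapping properties of the operators in \eqref{EqnSplit}.

\begin{lem}
\label{LemOperators}
The operator $A(\lambda,\rho):\cH\to\cH^*$ and the functional $v\mapsto[\rho\,T_\lambda v]$ on $\cH$ are bounded, with norms at most $C\|\rho\|_{C^2}$, for $|\lambda-1|\le\frac14$. They are linear in $\rho$, and Lipschitz in $\lambda$ with constant at most $C\|\rho\|_{C^2}$.

If $M$ is positive and admissible, then
$$
A(1,M)=B+K,
$$
where $B:\cH\to\cH^*$ is symmetric and coercive, and $K:\cH\to\cH^*$ is compact.
\end{lem}
\begin{proof}
We have $A(\lambda,\rho)=\mu_{\lambda-1}^{-1}\cJ^{-1}\rho\,\cJ\mu_\lambda$, where $\mu_{\lambda-1}^{-1}$ is taken to be $0$ on constants. When $d=4$, this operator preserves odd functions because $\rho$ is even.

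Let $\lambda$ be complex with $|\lambda-1|<\frac12$. By Stirling's formula, $\mu_\lambda$ has order $\re\lambda+1$ and $\mu_{\lambda-1}^{-1}$ has order $-\re\lambda$, locally uniformly in $\lambda$. Multiplication by $\rho$ has norm at most $C\|\rho\|_{C^2}$ on $H^s$ for $|s|\le2$. This gives the bounds. The dependence on $\lambda$ is holomorphic, so Cauchy's estimate gives the Lipschitz continuity.

Let $\langle D\rangle=(1-\partial_\theta^2)^{1/2}$, and set
$$
B:=\cJ^{-1}\langle D\rangle^{1/2}M\langle D\rangle^{1/2}\cJ.
$$
This operator is symmetric and coercive. The commutator of $M$ with $\langle D\rangle^{3/2}$ has order $\frac12$. Hence $A(1,M)-B$ is bounded on $H^{1/2}$, and so it is compact as a map into $H^{-1/2}$.
\end{proof}

Fix a model $(u_0,f_0,M)$, and let $B$ and $K$ be as above. For $h\in\cH^*$, let $S(h)$ be the unique solution $u$ to
\begin{equation}
\label{EqnVI}
u\in\cK,\qquad Bu+h\in\cK^*,\qquad\langle Bu+h,u\rangle=0.
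\end{equation}
It exists and is Lipschitz in $h$ by Lions--Stampacchia \cite{LS}. With $h_0:=Ku_0+[f_0]$, we have $Bu_0+h_0=f_0$, and so $S(h_0)=u_0$.

Let $B_P^{-1}h$ denote the element $v\in\cH_P$ for which $Bv-h$ annihilates $\cH_P$. The next lemma is a case of Mignot's differentiability theorem \cite{M}. We include the short proof for our cone.

\begin{lem}
\label{LemMignot}
As $t\to0^+$, we have
$$
S(h_0+th)=u_0-tB_P^{-1}h+o(t)\quad\text{ in }\cH,
$$
uniformly for $h$ in compact subsets of $\cH^*$.
\end{lem}
\begin{proof}
Take $t_n\to0^+$ and $h_n\to h$. Write $u_n=S(h_0+t_nh_n)=u_0+t_nv_n$ and $f_n=f_0+t_n(Bv_n+h_n)\in\cK^*$. The sequence $v_n$ is bounded, so we may assume that $v_n\rightharpoonup v$. From \eqref{EqnVI}, we have
\begin{equation}
\label{EqnCross}
\langle f_n,u_0\rangle+\langle f_0,u_n\rangle=-t_n^2\langle Bv_n+h_n,v_n\rangle.
\end{equation}
Both terms on the left are non-negative, and hence $O(t_n^2)$.

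Since $\langle f_0,u_n\rangle=t_n\int|f_0||v_n|$, and $f_0\ne0$ almost everywhere outside $P$, we get $v\in\cH_P$. For $\phi\in C_c^\infty(P)\cap\cH$, we have $Cu_0\pm\phi\in\cK$ for large $C$. Therefore
$$
t_n|\langle Bv_n+h_n,\phi\rangle|=|\langle f_n,\phi\rangle|\le C\langle f_n,u_0\rangle=O(t_n^2).
$$
It follows that $v=-B_P^{-1}h$. Finally, \eqref{EqnCross} gives
$$
\limsup_{n\to\infty}\langle Bv_n,v_n\rangle\le-\langle h,v\rangle=\langle Bv,v\rangle,
$$
so the convergence is strong.
\end{proof}

We come to the main lemma of this section:
\begin{lem}
\label{LemPersistence}
Suppose that the model $(u_0,f_0,M)$ is non-degenerate. Then there are admissible functions $\rho_1,\dots,\rho_k$ such that the following holds for all small $t>0$, with $\rho_\tau:=\sum_i\tau_i\rho_i$.

Let $|\lambda-1|\le t^2$. Let $\widetilde M_\tau$, for $\tau\in\R^k$ with $|\tau|\le t$, be admissible functions that are continuous in $\tau$ with respect to the $C^2$ norm and satisfy
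\begin{equation}
\label{EqnClose}
\|\widetilde M_\tau-M-\rho_\tau\|_{C^2}<t^2.
\end{equation}
Then, for some $\tau$, problem \eqref{EqnCircle} with profile $\widetilde M_\tau$ has a solution $(u,f)$ with $u\neq0$.
\end{lem}
\begin{proof}
\mbox{}\\
\textit{Step 1: The linearized problem.}

By Lemma \ref{LemOperators}, the operator $A(1,M)$ is Fredholm from $\cH_P$ to $\cH_P^*$. Consider the map
$$
(v,\rho)\mapsto\Big(\big(A(1,M)v+A(1,\rho)u_0\big)\big|_{\cH_P},\ [M\,T_1v+\rho\,T_1u_0]\Big)\in\cH_P^*\times\mathcal Y,
$$
for $v\in\cH_P$ and admissible $\rho$. Its range contains a closed subspace of finite codimension, and is dense by non-degeneracy. So the map is onto, and it remains onto when $\rho$ is restricted to the span of suitable $\rho_1,\dots,\rho_k$.

Define $\mathcal L:\cH\times\R^k\to\cH\times\mathcal Y$ by
$$
\mathcal L(v,\tau):=\Big(v+B_P^{-1}\big(Kv+A(1,\rho_\tau)u_0\big),\ [M\,T_1v+\rho_\tau T_1u_0]\Big).
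$$
For $v\in\cH_P$, the first component is $B_P^{-1}(A(1,M)v+A(1,\rho_\tau)u_0)$. So $\mathcal L$ maps $\cH_P\times\R^k$ onto $\cH_P\times\mathcal Y$. For general $v$, the first component equals $v$ modulo $\cH_P$. Hence $\mathcal L$ is onto, and has a bounded right inverse $\mathcal L^+$.
\\ \\
\textit{Step 2: The nonlinear problem.}

Let $\mathcal D$ be the closed ball of radius $t$ about the origin in $\cH\times\R^k$. Put
$$
E_\tau:=A(\lambda,\widetilde M_\tau)-A(1,M).
$$
By Lemma \ref{LemOperators} and \eqref{EqnClose}, we have $E_\tau=A(1,\rho_\tau)+O(t^2)$. In particular, $B+E_\tau$ is uniformly coercive for small $t$.

For $(v,\tau)\in\mathcal D$, let $\hat u(v,\tau)$ be the solution to \eqref{EqnVI} with $B+E_\tau$ in place of $B$, and with $h=h_0+Kv$. It exists by \cite{LS}, and is a continuous function of $(Kv,\tau)$. It satisfies
$$
\hat u=S(h_0+Kv+E_\tau\hat u).
$$
This gives $\hat u=u_0+O(t)$, and then $E_\tau\hat u=A(1,\rho_\tau)u_0+O(t^2)$. Since $K$ is compact, Lemma \ref{LemMignot} yields
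$$
\hat u(v,\tau)=u_0-B_P^{-1}\big(Kv+A(1,\rho_\tau)u_0\big)+o(t),
$$
uniformly in $(v,\tau)$, $\lambda$ and $\widetilde M_\tau$.

Define $\mathcal F:\mathcal D\to\cH\times\mathcal Y$ by
$$
\mathcal F(v,\tau):=\Big(u_0+v-\hat u(v,\tau),\ [\widetilde M_\tau T_\lambda(u_0+v)]-\mu_{\lambda-1}(0)[f_0]\Big).
$$
We have $[M\,T_1u_0]=0$ and $\mu_{\lambda-1}(0)=O(t^2)$. Thus $\mathcal F=\mathcal L+\mathcal R$, where $\mathcal R$ is continuous, has precompact range, and is of size $o(t)$.

For small $t$, the map $-\mathcal L^+\mathcal R$ sends $\mathcal D$ into itself. By Schauder's theorem it has a fixed point $(v,\tau)$, and $\mathcal F(v,\tau)=0$. Let $u=u_0+v=\hat u(v,\tau)$, and let
$$
f:=(B+E_\tau)u+h_0+Kv=A(\lambda,\widetilde M_\tau)u+[f_0].
$$
Then $u\in\cK$, $f\in\cK^*$ and $\langle f,u\rangle=0$, and both equations in \eqref{EqnSplit} hold with profile $\widetilde M_\tau$. Finally, $u\ne0$ if $t<\|u_0\|_\cH$.
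\end{proof}

The first two theorems follow:

\begin{proof}[Proof of Theorems \ref{Thm1} and \ref{Thm2}]
Take the non-degenerate model from Lemma \ref{LemModel2} if $d=2$, and from Lemma \ref{LemModel4} if $d=4$. Fix $t<\frac12$ so small that Lemma \ref{LemPersistence} applies and $M+\rho_\tau>0$ for $|\tau|\le t$.

By Lemma \ref{LemRichness}, there are a positive definite form $W$ and vectors $\nu_\tau$ such that the profiles $\widetilde M_\tau$ of $(W,\nu_\tau)$ satisfy \eqref{EqnClose}. For each $\lambda\in(1-t^2,1)$, Lemma \ref{LemPersistence} gives $\tau$ and a solution to \eqref{EqnCircle} with profile $\widetilde M_\tau$ and $u\neq0$.

Lemma \ref{LemReduction} turns it into a global solution to \eqref{TOP} with $\nu=\nu_\tau$. Its degree is $\lambda$ if $d=2$, and $\lambda-1$ if $d=4$.
\end{proof}

\begin{rem}
For $d=2$ and small $t$, the pair $(u,f)$ is close to $(u_0,f_0)$ in $\cH\times\cH^*$. So $u$ is positive somewhere in each of the five positive arcs, and the support of $f$ meets each of the five negative arcs. The contact set in Theorem \ref{Thm1} is thus a cone that meets the unit circle in at least five components. In the scalar problem, by contrast, the contact set of a global solution with sub-quadratic growth is convex.
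\end{rem}

For elasticity, we regard the components of $U$ as displacements in additional directions.

\begin{proof}[Proof of Theorem \ref{Thm3}]
\mbox{}\\
\textit{Step 1: Coupling with an isotropic body.}

Let $d=4$, and take $t$, $W$ and $\nu_\tau$ from the previous proof. For $\delta>0$ and maps $(V,U)$ with values in $\R^5\times\R^N$, consider the system with energy density
\begin{equation}
\label{EqnCoupled}
\delta^{-1}|\sym\nabla V|^2+W(\nabla U)
\end{equation}
and constraint $e_y\cdot V+\nu_\tau\cdot U\ge0$. It satisfies \eqref{EqnCoercive}.

By rotation invariance, the symbol of $(|\sym\nabla V|^2,e_y)$ is $|\xi|/c$ for a constant $c>0$. The linear problems for $V$ and $U$ decouple, so the reciprocals of the symbols add. The coupled system is therefore admissible, with profile
$$
\big(1/\widetilde M_\tau+c\delta\big)^{-1}.
$$
For small $\delta$, these profiles still satisfy \eqref{EqnClose}. By Lemmas \ref{LemPersistence} and \ref{LemReduction}, for some $\nu=\nu_\tau$ the coupled system has a global solution $(V,U)$ for which $e_y\cdot V+\nu\cdot U$ is unbounded on $\HPP$ near the origin.
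\\ \\
\textit{Step 2: The elasticity tensor.}

Let $n\ge5+N$. Adding zero components to $U$ and $\nu$, and their Dirichlet energy to $W$, we may assume $n=5+N$. Write points of $\R^n$ as $(X,X')\in\R^5\times\R^N$, and consider the half-space $\{y>0\}$.

Split a symmetric $n\times n$ matrix $E$ into its $5\times5$ block $E_{11}$, its $N\times5$ block $E_{21}$, and its $N\times N$ block $E_{22}$. Define
$$
Q(E):=\delta^{-1}\big|E_{11}-\sym\big(e_y\otimes2E_{21}^T\nu\big)\big|^2+W(2E_{21})+|E_{22}|^2.
$$
This form is positive definite on symmetric matrices, so it is the energy of a constant positive definite elasticity tensor.

Every displacement that is independent of $X'$ can be written as
$$
\mathbf U=\big(V+(\nu\cdot U)e_y,\ U\big).
$$
For such a displacement, $Q(\sym\nabla\mathbf U)$ equals \eqref{EqnCoupled}, and the normal displacement $e_y\cdot\mathbf U$ equals $e_y\cdot V+\nu\cdot U$. Let $\mathbf U$ be given by the solution from Step 1.

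Suppose that $\mathbf V-\mathbf U$ has bounded support, and that $e_y\cdot\mathbf V\ge0$ on the boundary. Consider
$$
\int Q\big(\sym\nabla\mathbf U,\sym\nabla(\mathbf V-\mathbf U)\big).
$$
The terms with derivatives in $X'$ integrate to zero, since $\mathbf U$ does not depend on $X'$. For almost every $X'$, the remaining terms have a non-negative integral in $X$, because $(V,U)$ solves the coupled problem. Hence $\mathbf U$ solves the Signorini problem, and its normal displacement is not locally bounded.
\end{proof}

\appendix
\section{Regularity of solutions in low dimensions}
The dimensions in Theorems \ref{Thm1} and \ref{Thm2} cannot be lowered. Results of this kind are classical; see Kinderlehrer \cite{Ki} for elasticity. For constant coefficients the proof is short, and we recall it here.

\begin{prop}
\label{PropLowDim}
Let $d\ge1$, and let $U$ be a global solution to \eqref{TOP} for a form $W$ that satisfies \eqref{EqnCoercive}.

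If $d+1\le4$, then $U$ is locally H\"older continuous up to the boundary. If $d+1=2$, then $U$ is locally $C^{1,\alpha}$ up to the boundary, for some $\alpha>0$.
\end{prop}
\begin{proof}
Let $V$ be the difference between a tangential translate of $U$ and $U$ itself, and let $0\le\eta\le1$ be a cut-off function. Adding the variational inequalities of the two solutions gives $\int W(\nabla V,\nabla(\eta^2V))\le0$. With \eqref{EqnCoercive}, we get
$$
\int|\nabla(\eta V)|^2\le C\int|\nabla\eta|^2|V|^2.
$$
We use this for difference quotients, and recover $\partial_y^2U$ from the equation. For every ball, intersected with $\UH$, we obtain
$$
\|D^2U\|_{L^2(B_r)}\le Cr^{-1}\|\nabla U\|_{L^2(B_{2r})}.
$$

For $d+1\le3$, H\"older continuity follows from the Sobolev embedding. For $d+1=4$, the Sobolev inequality bounds the $L^4$ average of $\nabla U$ on $B_r$ by its $L^2$ average on $B_{2r}$. Gehring's lemma then gives $\nabla U\in L^q_{loc}$ for some $q>4$, and $U$ is H\"older continuous.

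For $d=1$, the symbol is a positive multiple of $|\xi|$. On any bounded interval, the pressure $f\in L^2_{loc}$ agrees with a compactly supported function $g$ of mean zero, and $U-U_g$ is smooth near this interval. By \eqref{EqnSymbol}, $f$ is locally the pressure of a solution to the scalar thin obstacle problem with a smooth obstacle. So $f$ is H\"older continuous by Caffarelli \cite{C}. Schauder estimates for the linear Neumann problem give $U\in C^{1,\alpha}$.
\end{proof}

\end{document}
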